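\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Singular fibers and toric degenerations]{Singular fibers of the integrable systems obtained by toric degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouloc proved that the singular fibers of the bending flows on polygon spaces are isotropic. Bouloc, Miranda and Zung conjectured the same for integrable systems obtained by toric degeneration. We prove this for every Harada--Kaveh system on a smooth projective variety, whatever the singularities of the toric limit. The fibers need not be manifolds, but each is a countable union of compact subsets of Lipschitz graphs with isotropic tangent spaces. The proof shows that the gradient-Hamiltonian flow converges in Lipschitz norm on each set of a countable cover. The last section recovers the case of the bending flows.
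\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The compact regular fibers of an integrable Hamiltonian system are unions of Lagrangian tori. On a degenerate singular fiber there is no general reason for the symplectic form to vanish. Several classical systems nevertheless have this property. Bouloc \cite{Bou} proved that, for generic side lengths, the singular fibers of the bending flows of Kapovich and Millson \cite{KM} are isotropic homogeneous submanifolds, and that they remain isotropic for all side lengths. The fibers of the Gel'fand--Cetlin system are isotropic submanifolds too, by Cho, Kim and Oh \cite{CKO} and by Bouloc, Miranda and Zung \cite{BMZ}. See \cite{CL,FD,Zung} for further results and examples.

The bending and Gel'fand--Cetlin systems both come from toric degenerations \cite{NNU,NU}. Harada and Kaveh \cite{HK} turned this into a general construction. If a smooth projective variety $X$ degenerates to a toric variety $X_0$, the gradient-Hamiltonian flow of Ruan \cite{Ruan} has a limit $\phi:X\to X_0$. Composing $\phi$ with the momentum map of $X_0$ gives an integrable system on $X$. Motivated by Bouloc's theorem, Bouloc, Miranda and Zung \cite[\S1]{BMZ} conjectured that isotropy is a general feature of such systems. Carlson and Lane \cite[\S1]{CL} record the conjecture as open. The proofs cited above describe the fibers by group actions, whereas a general fiber is known only as the stable set of a degenerate gradient flow on a singular space.

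In this paper we prove the conjecture. The fibers are not always manifolds (Remark~\ref{r:cusp}), so a definition is needed. For a point $p$ of a subset $K$ of a manifold, let $T_pK$ be the span of all limits, in a chart, of secants $(q-q')/|q-q'|$, where $q\neq q'$ tend to $p$ in $K$. We call a subset of a symplectic manifold \emph{isotropic} if it is a countable union of compact sets $K$ such that the symplectic form vanishes on $T_pK$ for every $p\in K$. For submanifolds this is the usual notion.

\begin{introTheorem}\label{A}
Let $(X,\omega)$ be a smooth projective variety of complex dimension $n$, and $F:X\to\R^n$ the Harada--Kaveh system of a toric degeneration of $X$. Then every fiber of $F$ is isotropic. In particular, each fiber is covered by countably many Lipschitz graphs of dimension $n$, and $u^*\omega=0$ almost everywhere for every Lipschitz map $u$ with values in a fiber.
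\end{introTheorem}

The toric structure is used only at the last step. The next two results hold for the degenerations $\fX\subset W\times\C$ of \S\ref{s:notations}, whose special fiber is arbitrary.

\begin{introTheorem}\label{B}
The preimage under $\phi:X\to X_0\subset W$ of an isotropic subset of $W$ is isotropic.
\end{introTheorem}

The flow $\phi_t:X\to X_t$ preserves the symplectic forms for $t>0$. However, its derivative can blow up as $t\to0$ at the very points we care about, so one cannot simply pass to the limit. The following structure theorem removes this obstacle.

\begin{introTheorem}\label{C}
The manifold $X$ is a countable union of compact sets $E$, for each of which there are $C,\alpha>0$ such that
\[
\bigl|(\phi_t(q)-\phi_t(q'))-(\phi(q)-\phi(q'))\bigr|\le Ct^{\alpha}|q-q'|
\]
for all $q,q'\in E$ and $0<t\le1$. In particular $\phi$ is Lipschitz on $E$.
\end{introTheorem}

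We do not prove that the fibers have finite stratifications, and we do not treat singular $X$.

To prove Theorem~\ref{C}, we sort the trajectories into countably many classes according to their asymptotic behavior. We then show that the difference of two trajectories in one class approximately solves a linear differential equation, to which a maximum principle applies. This relies on the non-oscillation of gradient trajectories, conjectured by Moussu and Kurdyka (see \cite[\S2]{KMP}). It was proved on isolated surface singularities in \cite{GS}, and proofs for analytic and for definable potentials appear in the recent preprints \cite{NO1,NO2}. We claim no priority for non-oscillation. Since we need a uniform version on singular spaces, we include a complete proof of that version.

The paper is arranged as follows. In \S\ref{s:geometry} we fix the setting and collect some semialgebraic tools. Non-oscillation is proved in \S\ref{s:nonosc}, of which only the statement of Theorem~\ref{t:finite} is used later. We prove Theorem~\ref{C} in \S\ref{s:structure}, and Theorems~\ref{A} and~\ref{B} in \S\ref{s:isotropic}. In \S\ref{s:bending} we explain how Theorem~\ref{B} contains the isotropy of the bending fibers.

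\section{Geometry of the gradient-Hamiltonian flow}\label{s:geometry}

\subsection{Notations}\label{s:notations}

Let $(W,\Omega)$ be a product of complex projective spaces and complex vector spaces, each with a positive multiple of a Fubini--Study or flat K\"ahler form. Representing lines by orthogonal projectors, we embed $W$ isometrically and semialgebraically in a Euclidean space.

A \emph{degeneration} is a closed algebraic subvariety $\fX\subset W\times\C$ such that, over a neighborhood of $(0,1]$, the variety $\fX$ is smooth and the projection $\pi:\fX\to\C$ is a submersion. Put $X_t=\pi^{-1}(t)$, $X=X_1$ and $\omega=\Omega|_X$. The \emph{gradient-Hamiltonian field} is $-\nabla\mathrm{Re}\,\pi/|\nabla\mathrm{Re}\,\pi|^2$. We assume that its trajectories from $X$ stay bounded while $\pi>0$, which is automatic if $W$ is compact. The field is proportional to the Hamiltonian field of $\mathrm{Im}\,\pi$, and its flow gives maps $\phi_t:X\to X_t$, for $0<t\le1$, with $\phi_t^*\Omega=\omega$ \cite[\S2]{HK}.

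In the setting of \cite[Theorem A]{HK}, $W$ is a projective space and $X_0$ is the closure of an orbit of a complex torus acting linearly. The compact torus $T$ preserves $\Omega$ and has a momentum map $\mu_T$. The \emph{Harada--Kaveh system} is $F=\mu_T\circ\phi$, where $\phi=\lim_{t\to0}\phi_t$.

A Nash manifold or map is one that is analytic and semialgebraic. For small $\eps$, the set $M=\pi^{-1}((0,1+\eps))$ is a Nash submanifold of some $\R^N$, and $t=\pi|_M$ is one of the coordinates. Let $V$ be the Nash vector field on $M$ that is orthogonal to the levels $X_t$ and satisfies $dt(V)=-t$. Its trajectories are
\[
\gamma_q(s)=\phi_{t}(q),\qquad t=e^{-s},\quad s\ge0.
\]
On each bounded subset of $M\cap\{t\le1\}$ we have
\begin{equation}\label{e:speed}
|V|=O(t^\alpha)\quad\text{for some rational }\alpha>0 .
\end{equation}
Indeed, choose a semialgebraic curve $z(t)\in X_t$ maximizing $|V|$ in a large closed ball. Then $|V|=t/|\nabla t|\le t|z'(t)|$ at $z(t)$, and we use the Puiseux expansion of $z$. In particular the limit $\phi$ always exists.

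\subsection{Isotropic sets}

\begin{lemma}\label{l:isotropic}
An isotropic subset $A$ of a symplectic manifold $(X^{2n},\omega)$ is covered by countably many Lipschitz graphs of dimension $n$. Every Lipschitz map $u$ from an open subset of $\R^k$ to $A$ satisfies $u^*\omega=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $K$ be one of the compact sets of the definition and $p\in K$. As $\dim T_pK\le n$, some linear projection of a chart onto $\R^n$ is injective on $T_pK$. It is bi-Lipschitz near $p$ in $K$, since otherwise a limit of secants would lie in its kernel. This gives the first claim. Almost every point of $u^{-1}(K)$ is a density point at which $u$ is differentiable. At such a point $du$ takes values in the tangent space of $K$, which gives the second claim.
\end{proof}

\subsection{Semialgebraic tools}

We use cell decomposition, semialgebraic choice, Sard's theorem and the generic continuity of fiberwise continuous functions freely \cite{BCR,vdD}. The \emph{complexity} of a semialgebraic object is a bound on the number of variables and on the number and degrees of the polynomials defining it. It does not involve their coefficients. The operations above, and first-order definitions, produce objects whose complexity is bounded in terms of that of the data. We need two more standard facts.

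\begin{itemize}
\item[(S1)] If finitely many semialgebraic sets cover a cube of $\R^j$, one of them contains a cube of the regular subdivision into $k^j$ cubes, where $k$ depends only on their number and complexity. Indeed, their boundaries meet only $O(k^{j-1})$ cubes \cite{YC}.
\item[(S2)] A semialgebraic family of subsets of $\R^N$ is a finite union of semialgebraic families whose members are quasi-convex, with a constant $C_N$ depending only on $N$ \cite{KP}. This means that any two points $x,x'$ of a member are joined in it by a path of length at most $C_N|x-x'|$.
\end{itemize}

Until the end of \S\ref{s:nonosc}, the given sets and functions are semialgebraic. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the complexity of the data, and \emph{bounded} means $\lesssim1$ in absolute value.

\begin{lemma}\label{l:logder}
Let $A$ be a function on an open set $U\subset\R^j$. There is a closed nowhere dense set $\Sigma\supset\partial U$, off which $A$ is analytic and $|dA|\lesssim|A|/\dist(\cdot,\Sigma)$.
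\end{lemma}

\begin{proof}
Let $j=1$. Piecewise, $A$ is constant or is a branch of an algebraic function of bounded degree $k$. Put in $\Sigma$ the ends of the pieces and the real parts of the complex zeros, poles and branch points. On the disc with center $x$ and radius $R=\dist(x,\Sigma)$, a nonconstant branch is holomorphic, zero-free and at most $k$-valent. Hence $|A'(x)|\le4k|A(x)|/R$ by \cite[Chapter 5]{Hay}. For general $j$, apply this on all lines parallel to the axes, choosing the finite sets semialgebraically.
\end{proof}

The next lemma is a form of Verdier's condition $(w)$ \cite{Ver} that keeps track of the direction in the base.

\begin{lemma}\label{l:lift}
Let $b:U\to B$ be a Nash map between Nash manifolds, and $g$ a tuple of positive Nash functions on $U$. There are a nowhere dense set $\Sigma\subset B$ and boundedly many sections $\sigma_i$ of $b$ over $b(U)$ with the following property. If $b(x)\notin\Sigma$, every $\eta\in T_{b(x)}B$ has a lift $v\in T_xU$ with
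\[
|d\log g(v)|\le2\sum_i|d\log(g\circ\sigma_i)(\eta)| .
\]
\end{lemma}

\begin{proof}
Put the critical values in $\Sigma$. For $b_0\in b(U)\setminus\Sigma$, let $\mathcal A(b_0)$ be the set of $\lambda\in T^*_{b_0}B$ such that $\lambda\circ db=\ip{\beta}{d\log g}$ at some point over $b_0$, for some vector $\beta$ with $|\beta|\le1$. By duality, the minimum of $|d\log g(v)|$ over the lifts of $\eta$ at $x$ is at most $\sup\{\lambda(\eta):\lambda\in\mathcal A(b(x))\}$. A semialgebraic choice of $\lambda\in\mathcal A$ comes with a section $\sigma$, and $\lambda=\ip{\beta}{d\log(g\circ\sigma)}$ wherever $\sigma$ is differentiable.

Suppose that $\mathcal A(b_0)$ contains arbitrarily large covectors for all $b_0$ in a cube of a chart. Then for every $R$ there is a section, of complexity independent of $R$, with $|d\log(g\circ\sigma)|\ge R$ almost everywhere on the cube. This contradicts Lemma~\ref{l:logder} and (S1). So $\mathcal A(b_0)$ is relatively compact off a nowhere dense set. Choose in it a basis of its span whose volume is at least half the supremum. By Cramer's rule all elements of $\mathcal A(b_0)$ have coordinates at most $2$ in this basis. Take the corresponding sections.
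\end{proof}

\section{Non-oscillation on singular spaces}\label{s:nonosc}

In this section $M\subset\R^N$ is any Nash submanifold, not necessarily closed, with the induced metric. We fix a Nash function $f$ on $M$ without critical points.

\begin{theorem}\label{t:finite}
The number of sign changes of a polynomial $h$ along a gradient trajectory of $f$ is bounded in terms of the complexity of $M$, $f$ and $h$.
\end{theorem}

An \emph{arc} is a compact piece of trajectory, oriented so that $f$ increases. The proof produces finitely many nowhere dense semialgebraic subsets of $M$, and we call an arc \emph{generic} if it meets them in finitely many points. Arcs are analytic, so this holds whenever the initial point is outside the Zariski closures of these sets. Thus every arc is a limit of generic arcs.

\begin{proposition}\label{p:variation}
Let $\Gamma\subset\R^N$ be closed, disjoint from $M$ and of dimension at most $j$. Let $\psi$ be a bounded function on a set $Y\subset M$, with $|d\psi|\lesssim1/\dist(\cdot,\Gamma)$ off a nowhere dense subset of $M$. Then $\int_{\gamma\cap Y}|d\psi|\lesssim1$ for every generic arc $\gamma$.
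\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Suppose $h$ changes sign $k$ times along an arc $\gamma$. For large $R$, the function $\psi=\max(-1,\min(1,Rh))$ has variation at least $2k$ on all arcs near $\gamma$. On a neighborhood $Y$ of $\gamma$ we have $|d\psi|\le1/\eps$ for some $\eps>0$. Apply the proposition in $\R^{N+1}$ with $\Gamma=\overline M\times\{\eps\}$ and with $Y$ enlarged to $\{|d\psi|\le1/\eps\}$. The complexity does not depend on $R$ or $\eps$.
\end{proof}

We prove the proposition by induction on $j$. For empty $\Gamma$ it is trivial. From now on we assume it for $j-1$, and all arcs are generic.

\subsection{Reduction to a tube}\label{s:tube}

Up to a set of smaller dimension, $\Gamma$ is a union of boundedly many graphs of Nash maps with bounded derivative, over open subsets of coordinate $j$-planes. The distance to $\Gamma$ is the least of the distances to these pieces. So we fix one graph $Z$ and put $r=\dist(\cdot,Z)>0$. It suffices to treat \emph{admissible} functions $\psi$, those with $|\psi|\lesssim1$ and $r|d\psi|\lesssim1$.

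Let $\Gamma'\subset\overline Z$ be a closed set of dimension less than $j$ containing $\overline Z\setminus Z$, and put $L=\dist(\cdot,\Gamma')$. For $j=0$ we have $L=\infty$. We shall enlarge $\Gamma'$ a bounded number of times. By Lemma~\ref{l:logder} we can arrange that $|dA|\lesssim|A|/L$ for any given function $A$ on $Z$. In particular we may assume that the second derivatives of the graph are $\lesssim1/L$. Then, for a small constant $\delta$, each point $x$ of the tube $\{r<\delta L\}$ has a unique nearest point $y\in Z$. It depends analytically on $x$, and $|dy|\lesssim1$.

We make three reductions, which can be repeated whenever $\Gamma'$ is enlarged or $\delta$ is decreased.

\begin{itemize}
\item[(R1)] \emph{The arc $\gamma$ lies in the tube.} Where $r\ge\delta L/2$, the induction hypothesis applies to $\psi$. It also applies to $\min(r/L,\delta)$, so the rest of $\gamma$ is covered by boundedly many subarcs lying in the tube.
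\item[(R2)] \emph{A given bounded function of $y$ has bounded variation along $\gamma$, and a given condition on $y$ has constant truth value along $\gamma$.} Enlarge $\Gamma'$ and use the induction hypothesis and (R1).
\item[(R3)] \emph{If $\ell>0$ is a function on $Z$ with $\ell(y)\lesssim r$ on $Y$, then $\ell(y)<\delta L$ along $\gamma$.} Argue as in (R1) with $\min(\ell(y)/L,\delta)$.
\end{itemize}

Give $Z\times(0,\infty)$, with points $(z,\rho)$, the metric $(|dz|^2+d\rho^2)/\rho^2$. A \emph{base} $B$ is either this manifold or the graph in it of a positive function $\ell$ on $Z\setminus\Gamma'$.

\begin{lemma}\label{l:scales}
Let finitely many functions and nowhere dense sets be given on a base $B$. After enlarging $\Gamma'$, there are Nash functions $0<\ell_1<\dots<\ell_m$ on each component of $Z\setminus\Gamma'$, with $m=0$ if $B$ is a graph, such that the following holds for all large $K$. The set
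\[
B_K=\{(z,\rho)\in B:\ K\rho<L(z),\ \rho\notin[\ell_k(z)/K,K\ell_k(z)]\text{ for all }k\}
\]
avoids the given sets. On it each given function $A$ is analytic, has locally constant sign, and satisfies $|dA|\lesssim|A|$. If $A$ is bounded, then $|dA|\lesssim1/\log K$. The constants do not depend on $K$.
\end{lemma}

\begin{proof}
For a graph this follows from Lemma~\ref{l:logder}. Otherwise, take a cell decomposition adapted to the given sets, to the sets $\Sigma$ of Lemma~\ref{l:logder}, and to the signs of $A$, $\partial_{z_i}^2A$ and $(\rho\partial_\rho)^2A$. After enlarging $\Gamma'$, the cells over $Z\setminus\Gamma'$ that are not open are graphs of functions $\ell_k$ with $|d\ell_k|\lesssim\ell_k/L$. From a point of $B_K$ we can move $z$ by a small multiple of $L$, and multiply or divide $\rho$ by up to $K/2$, without leaving the cell. Lemma~\ref{l:logder} gives the first estimate. If $A$ is bounded, convexity or concavity in each variable gives $|\partial_{z_i}A|\lesssim1/L$ and $|\rho\partial_\rho A|\lesssim1/\log K$.
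\end{proof}

We call the $\ell_k$ the \emph{critical scales}.

\subsection{A control function}

Let $U\subset M$ be open. A Nash map $b=(z,\rho):U\to B$ is a \emph{projection} if $S=(x-z)/\rho$ is bounded and
\begin{equation}\label{e:projection}
2\ip{S}{dz}+(|S|^2-1)\,d\rho=0 .
\end{equation}
This is the equation of the hyperbolic Gauss map \cite{Eps}. The basic example is $b=(y,r)$ on the tube.

Give $U$ the metric $|dx|/\rho$. If $db(v)=\eta=(\eta_z,\eta_\rho)$, then $dx(v)/\rho=I\eta+dS(v)$, where $I\eta=(\eta_z+\eta_\rho S)/\rho$. By \eqref{e:projection}, $I$ is isometric. The exterior derivative of \eqref{e:projection} says that $\ip{dS(v)}{I\eta'}$ is symmetric in $v,v'$. Therefore
\begin{equation}\label{e:metric}
\ip{v}{v'}=\ip{\eta}{\eta'}+2\ip{dS(v)}{I\eta'}+\ip{dS(v)}{dS(v')} .
\end{equation}
So the fibers of $b$ carry the metric $|dS|$, and the lift $\tilde\eta$ of $\eta$ orthogonal to the fiber is the lift minimizing $|dS|$.

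We parametrize arcs by the gradient of $f$ in this metric, and write $\nabla f=p+\tilde\xi$. Thus $p$ is the gradient along the fiber and $\xi=\dot b$. By a \emph{seminorm} on $B$ we mean $\nu(\eta)=\sum_a|d\Phi_a(\eta)|$, for boundedly many bounded functions $\Phi_a$.

The next lemma follows the method of control functions of \cite{KMP} and uses the talweg of \cite{DK}.

\begin{lemma}\label{l:control}
Let $b$ be a projection, and $\psi$ a bounded function on a subset of $U$, with bounded differential for the metric $|dx|/\rho$. There are a seminorm $\nu_1$, a bounded function $\Psi(b,h)$ nondecreasing in $h\in\R$, and sets $B_K$ as in Lemma~\ref{l:scales}, with the following properties for large $K$. On each component of $B_K$ there are functions $c_1<\dots<c_e$, and some of the midpoints $\kappa_i=(c_i+c_{i+1})/2$ are marked as \emph{barriers}. Along every arc over $B_K$:
\begin{enumerate}
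\item $G=\Psi(b,f)$ is continuous, $\dot G\ge|p|/C-C\nu_1(\xi)$, and $|\dot\psi|\lesssim|p|+\nu_1(\xi)$;
\item $f$ crosses a barrier $\kappa_i(b)$ only upwards, hence at most once;
\item if no barrier is crossed, then $|\xi-\nabla c_i|\lesssim|p|+\nu_1(\xi)$ for one fixed $i$.
\end{enumerate}
The constants do not depend on $K$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:scales} will be applied to all the functions and exceptional subsets of $B$ introduced below. None of them depends on $K$.

\emph{Step 1: two estimates.} Let $g$ be a bounded Nash function on an open subset of $U$, with gradient $\nabla'g$ along the fibers. Apply Lemma~\ref{l:lift} to $g$ and the components of $S$, shifted so as to exceed $1$. We get a seminorm $\nu$ and lifts $v$ of $\eta$ with $|dS(v)|+|dg(v)|\lesssim\nu(\eta)$. As $\tilde\eta-v$ is tangent to the fiber,
\begin{equation}\label{e:horizontal}
|dS(\tilde\eta)|\lesssim\nu(\eta),\qquad|dg(\tilde\eta)|\lesssim(1+|\nabla'g|)\,\nu(\eta).
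\end{equation}
Taking $g=\psi$ gives the last estimate in (1).

Now let $c$ be a function on $B$. Apply the same argument to $|f-c(b)|$, unshifted, on the set where it is positive. By Lemma~\ref{l:scales} we get $|d(f-c)(\tilde\eta)|\lesssim(|f-c|+|p|)|\eta|$ over $B_K$. This extends to the zero set of $f-c$, by continuity on its boundary and trivially in its interior. By \eqref{e:metric} and \eqref{e:horizontal}, $df(\tilde\eta)=\ip{\xi}{\eta}+O(\nu(\xi)|\eta|)$. Hence
\begin{equation}\label{e:base}
|\xi-\nabla c|\lesssim\nu(\xi)+|p|+|f-c| .
\end{equation}

\emph{Step 2: the talweg.} For a regular value $b$, let $\theta(b,h)$ be the infimum of $|p|$ on the level $f=h$ of the fiber. A curve in the fiber parametrized by $h=f$ satisfies $|\partial_hS|\ge1/|p|$. A bounded curve of bounded complexity has bounded length. So $\theta(b,\cdot)$ cannot vanish on an interval. Where it is positive, choose a point $x(b,h)$ of the level with $|p|\le2\theta$.

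Define $\Psi_0(b,h)$ as $h/(1+|h|)$ plus twice the sum of the variations on $(-\infty,h]$ of the coordinates of $S(x(b,\cdot))$, jumps omitted. It is semialgebraic and bounded, and it is continuous and strictly increasing in $h$. Choose $c_1<\dots<c_e$, with $e\ge1$, such that off their graphs $\Psi_0$ is analytic, convex or concave in $h$, and satisfies $\partial_h\Psi_0\ge1/\theta$ on the nonempty levels. Put $\mu=\partial_h\Psi_0(b,f)$. If $c_i$ is a level nearest to $f$, then
\begin{equation}\label{e:talweg}
1/|p|\le\mu\lesssim1/|f-c_i|\quad\text{when }f\ne c_i,\qquad\text{so that}\quad|f-c_i|\lesssim|p| .
\end{equation}

Put $u=\Psi_0(b,f)$. Take $\nu$ large enough for \eqref{e:horizontal} to hold for $u$ and $\psi$, and include the functions $\Psi_0(b,\kappa_i(b))$ in it. Write $\nu$ for $\nu(\xi)$. Since $\nabla'u=\mu p$ has norm at least $1$, there is a constant $C_0$ such that, off the levels $c_i$,
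\begin{equation}\label{e:udot}
\dot u\ \text{ and }\ \bigl(u-\Psi_0(b,\kappa_i)\bigr)^{\displaystyle\cdot}\quad\text{are at least}\quad\mu|p|\,(|p|-C_0\nu).
\end{equation}
Let $\tau_i=\nu(\nabla c_i)$, a function on $B$. For a nearest level, \eqref{e:base} and \eqref{e:talweg} give $|\nu-\tau_i|\lesssim(\nu+|p|)/\log K$. So for large $K$,
\begin{equation}\label{e:tau}
\tau_i\lesssim\nu+|p|,\qquad\text{and}\qquad\nu\le2\tau_i\ \text{ if }\ |p|<2C_0\nu .
\end{equation}

\emph{Step 3: proof of (1).} Let $c_{i(h)}$ be a level nearest to $h$, and set
\[
\Psi(b,h)=\int_{-\infty}^h\min\bigl(\partial_h\Psi_0(b,h'),\,1/\tau_{i(h')}(b)\bigr)\,dh' .
\]
The integrand is piecewise $\partial_h\Psi_0$ or constant in $h'$. So $\Psi$ is semialgebraic and bounded, and it is continuous off a nowhere dense subset of $B$. We can write $\Psi=\Theta(b,\Psi_0)$, with $\Theta$ nondecreasing and $1$-Lipschitz in its second variable. Lemma~\ref{l:lift}, applied to that variable and to $\Theta$, gives a seminorm $\nu_1\ge\nu$ with $|\partial_b\Theta|\lesssim\nu_1$. Include the functions $\Psi(b,c_i(b))$ in $\nu_1$.

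In the interior of a set $\{f=c_i\}$ we have $p=0$, and (1) is clear. Off these sets $(b,f)$ is a submersion, so a generic arc meets the non-analytic locus of $\Theta$ only finitely often there. With $\hat\mu=\min(\mu,1/\tau_i)$, the bound \eqref{e:udot} gives
\[
\dot G\ge\hat\mu|p|\,(|p|-C_0\nu)-C\nu_1(\xi).
\]
If $|p|\ge2C_0\nu$, then $\hat\mu|p|\gtrsim1$ by \eqref{e:talweg} and \eqref{e:tau}. If $|p|<2C_0\nu$, then $\hat\mu|p|\le4C_0$ by \eqref{e:tau}. In both cases (1) follows.

\emph{Step 4: proof of (2) and (3).} Where $f=\kappa_i$, both $c_i$ and $c_{i+1}$ are nearest, and $c_{i+1}-c_i\lesssim|p|$. If also $|p|<2C_0\nu$, then \eqref{e:tau} gives
\begin{equation}\label{e:gap}
c_{i+1}-c_i\le C_1\min(\tau_i,\tau_{i+1})
\end{equation}
for a constant $C_1$. This is a condition on $b$, and we make its truth value locally constant on $B_K$. Call $\kappa_i$ a barrier where it fails. On a barrier we have $p\ne0$ and $|p|\ge2C_0\nu$, so \eqref{e:udot} proves (2).

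Where \eqref{e:gap} holds, Lemma~\ref{l:scales} gives $|\nabla c_{i+1}-\nabla c_i|\lesssim\min(\tau_i,\tau_{i+1})$. In particular $\tau_i$ and $\tau_{i+1}$ are comparable. By \eqref{e:tau}, the gradients of all the levels not separated from $f$ by a barrier agree up to $O(\nu+|p|)$. Now \eqref{e:base}, applied to the nearest level, proves (3).
\end{proof}

\subsection{Arcs between the critical scales}

Apply Lemma~\ref{l:control} to $b=(y,r)$ and to our admissible $\psi$. Write $\nu_1=\sum|d\Phi_a|$, and include the functions $d\Phi_a(\nabla c_i)$ among those given to Lemma~\ref{l:scales}. This fixes the critical scales $\ell_1<\dots<\ell_m$.

\begin{lemma}\label{l:between}
Let $K$ be a large enough constant. Every arc over $B_K$ satisfies $\int|d\psi|\lesssim1$. If it crosses no barrier, then $\int|\xi-\nabla c_i|\lesssim1$ for some $i$.
\end{lemma}

\begin{proof}
By (2) we may assume that no barrier is crossed. Take $i$ as in (3), and let $J=\int|\xi-\nabla c_i|<\infty$. Each $\Phi_a$ is bounded and $d\Phi_a(\nabla c_i)$ has constant sign. Hence $\int\nu_1(\xi)\lesssim1+J/\log K$. By (1), $\int|p|\lesssim1+\int\nu_1(\xi)$. So (3) gives $J\lesssim1+J/\log K$, and all these integrals are bounded once $K$ is large. By (1) again, so is $\int|d\psi|$.
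\end{proof}

We fix this $K$, and take $\delta$ so small that $Kr<L(y)$ in the tube.

\subsection{Arcs at the critical scales}

\begin{lemma}\label{l:critical}
Let $K_1$ be a constant and $\psi'$ any admissible function whose domain $Y'$ lies in $\{\ell_k/K_1\le r\le K_1\ell_k\}$. Then $\int_{\gamma\cap Y'}|d\psi'|\lesssim1$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. We may assume $K_1\ge2K$, and we put $\ell=K_1\ell_k$. Suppose $k<m$. By (R2) the condition $\ell_{k+1}\le2K\ell$ holds everywhere or nowhere on $\gamma$. In the first case the lemma for $k+1$ applies directly. In the second case, applying it to $r/\ell_{k+1}$ lets us assume that $r<\ell_{k+1}/K$ along $\gamma$. Thus, for every $k$, we may assume that the part of $\gamma$ where $r\ge\ell$ lies over $B_K$. We may also assume that $r\le\ell$ at both ends of $\gamma$.

An \emph{excursion} is a subarc that starts and ends on $r=\ell$, has $r>\ell$ in between, and reaches $r=\Lambda\ell$. We claim that if $\Lambda$ is a large enough power of $2$, every excursion crosses a barrier. Let $w=\log(r/\ell(y))$. For fixed $y$, the function $dw(\nabla c_i)$ changes sign boundedly often in $r$, independently of $\Lambda$. So it has a weak sign on all but boundedly many of the intervals $2^a\ell\le r\le2^{a+1}\ell$, for $0\le a<\log_2\Lambda$. By (R2) these signs do not change along $\gamma$. An excursion crosses each interval in both directions. Since $|dw|\lesssim1$, a crossing against the sign contributes $\gtrsim1$ to $\int|\xi-\nabla c_i|$. The claim now follows from Lemma~\ref{l:between}.

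Next we construct a second projection, on the part of the tube where $r<2\Lambda\ell(y)$ and $\ell(y)<\delta L$. Let $z(x)$ minimize
\[
z\longmapsto|x-z|^2/\ell(z)+\ell(z)
\]
on the coordinate ball of radius $\ell(y)$ about $y$ in $Z$. Rescale this ball by $\ell(y)$. After enlarging $\Gamma'$, and for small $\delta$, $Z$ is $C^2$-close to a plane there and $\ell$ is $C^2$-close to $1$. So the function is uniformly convex and has a unique critical point. This point is analytic in $x$, and $|dz|\lesssim|dx|$. The critical point equation gives \eqref{e:projection}, so $b'=(z,\ell(z))$ is a projection to the graph of $\ell$. Moreover $b'=(y,r)$ on the hypersurface $r=\ell(y)$.

Apply Lemma~\ref{l:control} to $b'$ and $\psi'$, and mark the resulting objects with primes. By (R3), its conclusion (1) holds on the part of $\gamma$ where $r\le\Lambda\ell$. On that part $\int\nu_1'(\xi')\lesssim1$ by the induction hypothesis on $j$, because each bounded function $\Phi'_a\circ b'$ has Euclidean differential $\lesssim1/L$.

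For each excursion there is a barrier $\kappa_i$ of the first projection with $f\le\kappa_i$ at the start and $f\ge\kappa_i$ at the end. The function $\Psi'$ is nondecreasing in $h$. So the increment of $G'$ over the excursion is at least that of
\[
\Psi'\bigl((y,\ell(y)),\ \kappa_i(y,\ell(y))\bigr).
\]
These are bounded functions of $y$. By (R2), the increments of $G'$ over all the excursions add up to at least $-C$. As $G'$ is bounded, its increments over the remaining subarcs add up to at most $C$. Those subarcs lie in $r\le\Lambda\ell$ and cover $\gamma\cap Y'$. On their union (1) gives $\int|p'|\lesssim1$, and then $\int|d\psi'|\lesssim1$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:variation}]
Lemma~\ref{l:critical} bounds the variation of $\psi$ on the sets $\ell_k/2K\le r\le2K\ell_k$. Applied to $r/\ell_k$, it shows that the rest of $\gamma$ is covered by boundedly many arcs over $B_K$. Lemma~\ref{l:between} applies to those arcs.
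\end{proof}

\section{Structure of the limit map}\label{s:structure}

We return to $M$ and $V$ as in \S\ref{s:notations}. Let $D$ be the derivation $V$, which is $d/ds$ along trajectories. Fix a countable real closed field $\kk\subset\R$ over which $M$ is defined. Enlarging it countably many times, we may assume that families defined over $\kk$ have decompositions (S2) defined over $\kk$.

Fix $p\in X$ and write $\gamma=\gamma_p$. In this section constants may depend on $p$.

\subsection{The Hardy field of a trajectory}

A \emph{Jacobi field} along $\gamma$ is $J(s)=d\phi_t(v)$, with $v\in T_pX$. Let $J_1,\dots,J_{2n}$ be a basis of these fields.

\begin{lemma}\label{l:hardy}
Every semialgebraic condition on $(\gamma,J_1,\dots,J_{2n})$ has constant truth value for large $s$. The germs at $s=\infty$ of semialgebraic functions of this tuple form a field $H$ stable under $D$, that is, a Hardy field.
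\end{lemma}

\begin{proof}
On the fiber product of $2n+1$ copies of $M$ over $t$, the field $(V,\dots,V)$ is orthogonal to the levels of $t$. So Theorem~\ref{t:finite} applies to tuples of trajectories. The $J_i$ are limits of difference quotients of trajectories. Hence a polynomial $Q$ in $(\gamma,J_1,\dots,J_{2n})$ changes sign a number of times bounded in terms of its degree. Apply this to $Q^2-\eps$ for all $\eps>0$. The analytic function $Q$ of $s$ then either vanishes identically or has finitely many zeros. This proves the first claim. The second follows because the tuple solves a semialgebraic differential equation.
\end{proof}

A bounded germ in $H$ converges, and its derivative tends to $0$. A germ is \emph{moderate} if it is $O(t^{-k})$ for some $k$, and \emph{flat} if it is $O(t^k)$ for all $k$. Both properties are preserved by $D$.

A \emph{trap} is a bounded subset of $M\cap\{t\le1\}$, semialgebraic over $\kk$, that contains $\gamma(s)$ for all large $s$. Finite intersections of traps are traps. A function is \emph{regular} if it is Nash over $\kk$ on a neighborhood of a trap that is closed in $M$. The part of such a trap where $t\ge t_0>0$ is compact, so regular functions are moderate along $\gamma$. They form a ring stable under $D$.

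A regular function $a$ that is not flat along $\gamma$ is called a \emph{unit}. It satisfies $|a|\ge t^k$ on a closed trap, so $1/a$ is regular. Since $\log|a|=O(s)$, the germ $Da/a$ is bounded. Thus the regular germs modulo the flat ones form a field.

Choose a maximal family of positive units $m_1,\dots,m_l$ such that no nontrivial Laurent monomial in them has a finite nonzero limit along $\gamma$. It exists because the germs of such a family are algebraically independent over $\kk$, which forces $l\le N$. For two points $x,x'$ write $\Delta g=g(x')-g(x)$. We say that $x,x'$ form an \emph{$\eta$-pair} if
\[
t(x)=t(x')\qquad\text{and}\qquad|\Delta\log m_i|\le\eta\quad\text{for all }i .
\]
By maximality, some power of any unit is asymptotic to a nonzero constant times a monomial in the $m_i$. Consequently:
\begin{itemize}
\item[(U)] For every unit $a$ and every $\eps>0$, there are a trap and an $\eta>0$ such that $|a(x')/a(x)-1|\le\eps$ for all $\eta$-pairs in the trap.
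\end{itemize}

\subsection{An equation for infinitesimal differences}

From now on, differentials are restricted to the tangent spaces of the levels $X_t$.

\begin{lemma}\label{l:linear}
Let $g$ be regular. There are $e\ge1$ and functions $a_0,\dots,a_e$, each a unit or zero and with $a_e=1$, such that $\sum_ia_i\,d(D^ig)$ is flat along $\gamma$ and, on some trap,
\begin{equation}\label{e:elliptic}
\Bigl|\sum_ia_i\,(\sqrt{-1}\,\xi)^i\Bigr|\ge2^{-e}\sum_i|a_i|\,\xi^i\qquad\text{for all }\xi\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ act on covector fields along $\gamma$ by $(D\lambda)(J)=D(\lambda(J))$, for Jacobi fields $J$. Then $D(dg)=d(Dg)$. As $dV$ is moderate, $D$ preserves flat covector fields with entries in $H$.

If $dg$ is flat, take $e=1$ and $a_0=0$. Otherwise, let $e$ be the first index for which $d(D^eg)$ is a combination of $dg,\dots,d(D^{e-1}g)$ over the field of regular germs modulo flat ones. This gives a monic operator $P=\sum a_iD^i$ with $P(dg)$ flat.

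Successive Wronskian reductions give a product $\tilde P$ of first-order operators over $H$ that annihilates all the germs $dg(J_i)$. Normalize it so that its largest coefficient has modulus $1$. Divide on the right: $\tilde P=QP+R$, where $Q$ and $R$ have moderate coefficients and $R$ has order less than $e$. Then $R(dg)=-QP(dg)$ is flat. The moderate covectors $dg,\dots,d(D^{e-1}g)$ have a maximal minor that is not flat. So the coefficients of $R$ are flat.

Let $\xi\in H$ with $\xi\ge1$. The operators $\sum b_i\xi^{-i}D^i$ with bounded $b_i\in H$ form a ring. The map to $\sum(\lim b_i)\zeta^i\in\R[\zeta]$ is a ring homomorphism, because $Db_i$ and $D(1/\xi)$ tend to $0$. Every nonzero operator over $H$ is a left scalar multiple of an element of this ring with nonzero image. Call that image, defined up to a constant, its \emph{symbol}. Moving scalars to the left shows two things. The symbol of a right factor divides the symbol of a product. The symbol of a product of first-order operators has only real roots.

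If $\xi$ is moderate, $\tilde P$ and $QP$ have the same symbol, since $R$ is flat. So the symbol of $P$ has only real roots. If $\xi$ is not moderate, the symbol of $P$ is $\zeta^e$. In both cases the modulus of the symbol at $\sqrt{-1}$ is at least $2^{-e/2}$ times the sum of the moduli of its coefficients.

Suppose that \eqref{e:elliptic} fails at $\gamma(s)$ for arbitrarily large $s$. By Lemma~\ref{l:hardy} and semialgebraic choice, it then fails for all large $s$ at some $\xi\in H$. This contradicts the last paragraph. So \eqref{e:elliptic}, a semialgebraic condition over $\kk$, holds on a trap.
\end{proof}

\subsection{An equation for finite differences}

The main step is to pass from differentials to differences. The error must be small relative to the terms of the equation, whose coefficients can have very different sizes.

\begin{lemma}\label{l:differences}
Let $g$ and the $a_i$ be as in Lemma~\ref{l:linear}, and let $\eps>0$. There are a trap and an $\eta>0$ such that all $\eta$-pairs $x,x'$ in the trap satisfy
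\[
\Bigl|\sum_ia_i(x)\,\Delta D^ig\Bigr|\le\eps\sum_i|a_i(x)\,\Delta D^ig|+\eps|\Delta x| .
\]
\end{lemma}

\begin{proof}
Let $\eps'>0$ be small. For $b\in\R^{e+1}$ consider the embedding
\[
\iota_b(x)=\bigl(b_0g(x),\dots,b_eD^eg(x),\,x\bigr).
\]
Let $U(t,b)$ be the set of points of $X_t$, in the domain of $g$, at which
\[
\Bigl|\sum_ib_i\,d(D^ig)(v)\Bigr|\le\eps'|d\iota_b(v)|\qquad\text{for all }v\in T_xX_t .
\]
We take $\eps'$ rational. Apply (S2) to the family $\iota_b(U(t,b))$. This splits $U(t,b)$ into finitely many families $U_k(t,b)$, defined over $\kk$. Integrating along a short path, we get
\begin{equation}\label{e:piece}
\Bigl|\sum_ib_i\,\Delta D^ig\Bigr|\le C\eps'|\Delta\iota_b|\qquad\text{for }x,x'\in U_k(t,b),
\end{equation}
where $C$ depends only on $N$ and $e$.

It remains to place $x$ and $x'$ in one piece for a common parameter $b$. Write $c\cdot a=(c_ia_i)_i$, and let $c$ range over a small rational cube about $(1,\dots,1)$. As $\sum a_id(D^ig)$ is flat, for large $s$ we have $\gamma(s)\in U(t,c\cdot a(\gamma(s)))$ for all such $c$. So the sets
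\[
\{c:\ x\in U_k(t,c\cdot a(x))\},\qquad x=\gamma(s),
\]
cover the cube. By (S1), one of them contains a cube of a fixed subdivision. There are finitely many choices of an index $k$ and a small cube. By Lemma~\ref{l:hardy} one choice works for all large $s$, hence for all $x$ in a trap.

Let $c$ be the center of this small cube, and put $b=c\cdot a(x)$. Shrink the trap and choose $\eta$ by (U). For an $\eta$-pair we then have $b=c'\cdot a(x')$ with $c'$ in the small cube. So $x$ and $x'$ both lie in $U_k(t,b)$. As $c$ is close to $(1,\dots,1)$, the lemma follows from \eqref{e:piece}.
\end{proof}

For two trajectories $\gamma_q,\gamma_{q'}$ we regard $\Delta g$ as a function of $s$. Its derivative is $\Delta Dg$, so Lemma~\ref{l:differences} becomes a differential inequality.

\begin{lemma}\label{l:bernstein}
Let $g$ be regular and $k\ge1$. There are a trap and $\eta,C>0$ such that
\[
|(\Delta g)^{(k)}(s)|\le C\sup_{[s-1,s+1]}\bigl(|\Delta g|+|\Delta x|\bigr)
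\]
whenever two trajectories form $\eta$-pairs in the trap throughout $[s-1,s+1]$.
\end{lemma}

\begin{proof}
Put $y=\Delta g$ and $I_\rho=[s-\rho,s+\rho]$, and let $\|\cdot\|$ be the norm of $L^2(I_\rho)$. We show that for every small enough $\rho$,
\begin{equation}\label{e:L2}
\|y'\|_{L^2(I_{\rho/2})}\le C_\rho\,(\|y\|+\|\Delta x\|).
\end{equation}
The lemma follows by applying this to $g,Dg,\dots,D^kg$ and using the Sobolev inequality.

On a trap, the functions $Da_i/a_i$ with $a_i\neq0$ are bounded. So for small $\rho$ we may freeze the coefficients at time $s$ in Lemma~\ref{l:differences}. We get an operator $P=\sum a_iD^i$ with constant coefficients such that
\[
|Py|\le\eps\sum_i|a_i||y^{(i)}|+|\Delta x|\qquad\text{on }I_\rho,
\]
where $\eps$ will depend only on $e$. Let $A=\max_{i\ge1}|a_i|\ge1$. By \eqref{e:elliptic}, $\sum|a_i||\xi|^i\le C_e(|P(\sqrt{-1}\xi)|+A)$ for all real $\xi$. Let $\chi$ be a cutoff supported in $I_\rho$ and equal to $1$ on $I_{\rho/2}$. Plancherel's theorem gives
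\[
\sum_i|a_i|\,\|(\chi^ey)^{(i)}\|\le C_e\bigl(\|P(\chi^ey)\|+A\|y\|\bigr).
\]
For $1\le h\le i\le e$ and any $\theta>0$, integration by parts gives the usual interpolation inequality
\[
\|\chi^{e-h}y^{(i-h)}\|\le\theta\|\chi^ey^{(i)}\|+C_{\theta,\rho}\|y\| .
\]
It controls the terms in which a derivative falls on $\chi^e$, and there are no such terms for $i=0$. Taking first $\eps$ and then $\theta$ small, we obtain
\[
\sum_i|a_i|\,\|\chi^ey^{(i)}\|\le C_\rho\,(A\|y\|+\|\Delta x\|).
\]
Keep a term with $i\ge1$ and $|a_i|=A$, divide by $A$, and interpolate once more. This gives \eqref{e:L2}.
\end{proof}

\subsection{Convergence in Lipschitz norm}

The last step is a maximum principle, in the spirit of Simon's three-annulus lemma \cite{Sim}.

\begin{proof}[Proof of Theorem~\ref{C}]
Take $\alpha$ as in \eqref{e:speed}, and consider the tuple of regular functions
\[
\mathbf g=\bigl(x,\ t^{-\alpha}V,\ Dm_1/m_1,\ \dots,\ Dm_l/m_l\bigr).
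\]
It is bounded along $\gamma$, hence convergent. For two trajectories put $Y=\Delta\mathbf g$.

For each component $g$ of $\mathbf g$, the polynomial $\sum a_i\zeta^i/\max_i|a_i|$ converges along $\gamma$ to a nonzero polynomial $R_g$. Fix $\beta\in(0,\alpha/2)$ that is not the real part of a root of any $R_g$.

Suppose that two trajectories form $\eta$-pairs in a trap $S$ throughout $[s-1,s+1]$. For suitable $S$ and $\eta$, Lemma~\ref{l:bernstein} bounds the derivatives of $\Delta g$ at $s$, up to order $e$, by a fixed multiple of $\sup_{[s-1,s+1]}|Y|$. Given $\eps>0$, we can therefore shrink $S$ and $\eta$ so that Lemma~\ref{l:differences} gives
\[
|R_g(D)\Delta g\,(s)|\le\eps\sup_{[s-1,s+1]}|Y| .
\]
The operator $R_g(D+\beta)$ has a fundamental solution that is $O(e^{-\kappa|s|})$ for some $\kappa>0$, or is a multiple of the Dirac mass. Apply it to $e^{-\beta s}\Delta g$, cut off near the ends of $[s-T+1,s+T-1]$. With $w(s)=e^{-\beta s}|Y(s)|$, we get $w(s)\le C(\eps+e^{-\kappa T})\sup_{[s-T,s+T]}w$, where $C$ does not depend on $\eps$ or $T$. So we can fix $T$, $\eta$ and $S$ such that
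\begin{equation}\label{e:max}
w(s)\le\tfrac12\sup_{[s-T,s+T]}w
\end{equation}
whenever the trajectories form $\eta$-pairs in $S$ throughout $[s-T,s+T]$.

Put $\eta'=\beta e^{-\beta T}\eta/2$. As $\mathbf g$ converges along $\gamma$, we can shrink $S$ so that $|\Delta\mathbf g|\le\eta'$ for any two of its points. Choose an integer $s_0$ with $\gamma([s_0,\infty))\subset S$. Choose a small relatively compact neighborhood $O$ of $p$ from a countable basis of $X$, and put
\[
E=\{q\in O:\ \gamma_q(s)\in S\text{ for all }s\ge s_0\}.
\]
Let $q,q'\in E$. By smooth dependence on initial conditions, $|Y|$ and the $|\Delta\log m_i|$ are at most $C|q-q'|$ on $[s_0,s_0+2T]$. For small $O$ this is less than $\eta$.

Let $s_1\le\infty$ be the first time after $s_0$ at which some $|\Delta\log m_i|$ equals $\eta$. By \eqref{e:max}, a positive maximum of $w$ on $[s_0,s_1]$ is attained within $T$ of an endpoint. Also $w\to0$ at infinity. Hence
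\begin{equation}\label{e:w}
w\le C|q-q'|+\eta'e^{-\beta(s_1-T)}\qquad\text{on }[s_0,s_1].
\end{equation}
Suppose $s_1<\infty$. The derivative of $\Delta\log m_i$ is a component of $Y$, so integrating \eqref{e:w} gives
\[
\eta\le C|q-q'|e^{\beta s_1}+\eta'e^{\beta T}/\beta=C|q-q'|e^{\beta s_1}+\eta/2 .
\]
Thus $e^{-\beta s_1}\le C|q-q'|$, which also holds if $s_1=\infty$. Use \eqref{e:w} before $s_1$ and the bound $|Y|\le\eta'$ after it. We get $w\le C|q-q'|$ on all of $[s_0,\infty)$. Looking at the components $t^{-\alpha}V$, we conclude that
\[
|V(\gamma_q(s))-V(\gamma_{q'}(s))|\le Ce^{-\alpha s/2}|q-q'| .
\]
With a larger $C$ this holds for all $s\ge0$, and by continuity it holds on the compact set $\overline E$. Integrating from $s$ to $\infty$ gives the required estimate, with exponent $\alpha/2$.

We have found such a set $E$ containing each point $p$. It is determined by $(O,S,s_0)$, and there are only countably many such triples.
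\end{proof}

\section{Isotropy of the fibers}\label{s:isotropic}

\begin{proof}[Proof of Theorem~\ref{B}]
It suffices to treat a compact set $A\subset W$ such that $\Omega$ vanishes on all the spaces $T_aA$. Let $E$ be a set of Theorem~\ref{C}. The set $K=E\cap\phi^{-1}(A)$ is compact, and countably many such sets cover $\phi^{-1}(A)$.

Let $v=\lim(q_k-q_k')/|q_k-q_k'|$ be a limit of secants of $K$ at a point $p$. The map $\phi$ is Lipschitz on $K$. So along a subsequence, $(\phi(q_k)-\phi(q_k'))/|q_k-q_k'|$ tends to a vector $w\in T_{\phi(p)}A$. Letting $k\to\infty$ in Theorem~\ref{C}, with $t$ fixed, gives $|d_p\phi_t(v)-w|\le Ct^\alpha$. Let $v'$ and $w'$ be a second such pair of vectors at $p$. Then
\[
\omega_p(v,v')=\Omega_{\phi_t(p)}\bigl(d\phi_t(v),d\phi_t(v')\bigr)\longrightarrow\Omega_{\phi(p)}(w,w')=0\qquad(t\to0).
\]
So $\omega$ vanishes on $T_pK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
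On the closure $X_0$ of a complex torus orbit, each nonempty fiber of $\mu_T$ is a single $T$-orbit \cite[Theorem 2]{Ati}. Orbits of a Hamiltonian torus action are isotropic submanifolds of $W$. Now apply Theorem~\ref{B} and Lemma~\ref{l:isotropic}.
\end{proof}

\begin{remark}\label{r:cusp}
The other half of Bouloc's theorem, that the fibers are submanifolds, does not hold in this generality. Take the family $y^2z=x^3+t^6z^3$, which degenerates an elliptic curve $X$ to the cuspidal cubic (compare the examples in \cite{HK}). The cusp is a fixed point of the torus, so its preimage $K$ is a fiber of $F$. The flow identifies $X\setminus K$ with the smooth locus of $X_0$, which is an open disc. If $K$ were a submanifold, it would be a finite union of points and circles. Its complement in the torus $X$ would then have Euler characteristic at most $0$, a contradiction.
\end{remark}

\section{Relation to bending flows and Grassmannians}\label{s:bending}

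We finally check that Theorem~\ref{B} contains the isotropy theorem of \cite{Bou}. The degeneration below is a symplectic contraction in the sense of Hilgert, Manon and Martens \cite{HMM}; see also \cite{HoMM}.

Fix side lengths $r_1,\dots,r_n$ and a triangulation of the $n$-gon by diagonals $d_1,\dots,d_{n-3}$. A polygon is a point $u\in(S^2)^n$ with $\sum r_iu^i=0$, where the $i$-th sphere carries $r_i$ times its area form. A fiber of the bending system lifts to the set $\tilde N$ of polygons with prescribed lengths $|d_k(u)|$. Put
\[
W=(S^2)^n\times\mathrm{Mat}_2(\C)^{n-3},\qquad\fX=\{(u,A,t):\ \det A_k=t\text{ for all }k\}.
\]
Identify $\R^3$ with the traceless Hermitian matrices, and let the subscript $0$ denote the traceless part. Normalize the flat form so that the left and right actions of $SU(2)$ on $\mathrm{Mat}_2(\C)$ have momentum maps $(AA^*)_0$ and $-(A^*A)_0$. These actions and the rotations of the spheres preserve $\pi$, so the flow preserves their momentum maps. Since $(AA^*)_0$ and $\det A$ determine $|A|$, the trajectories are bounded.

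Let $\mathsf K=SU(2)^{n-2}$, with one factor for each triangle. A factor rotates the spheres of those sides of the polygon that belong to its triangle. It acts on $A_k$ on the left or on the right, according as $d_k$ or $-d_k$ is an oriented edge of the triangle. Let $T=U(1)^{n-3}$ act on the $A_k$ by scalars. This action preserves $X_0$.

Send a polygon $u$ to $(u,A(u))\in X_1$, where $A_k(u)$ is the positive Hermitian matrix of determinant $1$ with $(A_k^2)_0=d_k(u)$. The Hermitian matrices form a Lagrangian subspace, so this smooth embedding pulls $\Omega$ back to the form of $(S^2)^n$. The momentum map of $\mathsf K$ vanishes on the image, because each triangle closes.

Triangles with the same side lengths differ by a rotation. Singular matrices with the same left and right momenta differ by a scalar of modulus $1$. Hence $\phi(\tilde N)$ lies in a single orbit of $\mathsf K\times T$. The momentum map of $\mathsf K\times T$ is constant on this orbit, so the orbit is isotropic. By Theorem~\ref{B} and Lemma~\ref{l:isotropic}, the symplectic form vanishes on every submanifold contained in $\tilde N$. This is the isotropy statement of \cite{Bou}, for all side lengths and all triangulations.

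The same argument applies to the systems of Nohara and Ueda \cite{NU} on $\mathrm{Gr}(2,n)$. Their fibers lift to sets of $2$-frames with prescribed row norms and diagonal lengths. One replaces each sphere by $\C^2$ and adds to $T$ the $n$ circles acting on these factors by scalars.

\end{document}
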